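# Rate distortion dimension of random Brody curves by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto proved that the rate distortion dimension of an invariant measure on Brody curves in $\mathbb CP^N$ is at most $2(N+1)$ times its mean energy, and that equality occurs at every level below the supremum. We give short elementary proofs of both theorems. For the first, we encode a curve by the zeros of its $N+1$ coordinates. For the second, we add an explicit random Lagrange interpolation series to a curve. The proofs also give a uniform error term in the inequality and ergodic measures attaining equality. The latter answers a question of Tsukamoto.

## 1. Introduction

Every holomorphic map $f:\mathbb C\to\mathbb CP^N$ has a holomorphic *lift* $F=(F_0,\dots,F_N):\mathbb C\to\mathbb C^{N+1}\setminus\{0\}$. Put
$$|df|^2=\frac1{2\pi}\Delta\log|F|=\frac{|F\wedge F'|^2}{\pi|F|^4}.\tag{1}$$
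The map $f$ is a *Brody curve* if $|df|\le1$, that is, if it is 1-Lipschitz for the Fubini–Study distance $d_{FS}$. Brody curves form a compact space $\mathcal B$, with metric and $\mathbb C$-action
$$\mathbf d(f,g)=\max_{z\in[0,1]^2}d_{FS}(f(z),g(z)),\qquad T^uf=f(\cdot+u).$$
Write $D(a,r)$ for the closed disc with centre $a$ and radius $r$. For an invariant Borel probability measure $\mu$ on $\mathcal B$, its mean energy $e(\mu)$ and the maximal energy density are
$$e(\mu)=\int|df|^2(0)\,d\mu(f),\qquad \rho(\mathbb CP^N)=\sup_{f\in\mathcal B}\ \lim_{r\to\infty}\ \sup_{a\in\mathbb C}\frac1{\pi r^2}\int_{D(a,r)}|df|^2 .$$
In the notation of [8], $2(N+1)e(\mu)=\int\psi\,d\mu$.

Let $W_M=[0,M)^2$. For $f\in\mathcal B$ and $y\in L^1(W_M,\mathcal B)$, put
$$\operatorname{dist}_M(f,y)=\int_{W_M}\mathbf d(T^uf,y_u)\,du .$$
The *rate distortion function* is
$$R(\mu,\varepsilon)=\lim_{M\to\infty}\frac1{M^2}\inf\big\{I(X;Y):\ X\sim\mu,\ \ \mathbb E\operatorname{dist}_M(X,Y)<\varepsilon M^2\big\},$$
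where $I$ is mutual information. The upper and lower limits of $R(\mu,\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$ are denoted $\overline{\operatorname{rdim}}(\mu)$ and $\underline{\operatorname{rdim}}(\mu)$. When they agree we write $\operatorname{rdim}(\mu)$. They do not depend on the base of the logarithm, and we use natural logarithms throughout.

**Theorem A.** *There are $C,\varepsilon_0>0$, depending only on $N$, such that for every invariant probability measure $\mu$ on $\mathcal B$ and every $0<\varepsilon<\varepsilon_0$,*
$$R(\mu,\varepsilon)\le2(N+1)\,e(\mu)\log(1/\varepsilon)+C\log\log(1/\varepsilon).$$
*In particular, $\overline{\operatorname{rdim}}(\mu)\le2(N+1)e(\mu)$.*

**Theorem B.** *For every $0\le c<2(N+1)\rho(\mathbb CP^N)$ there is an ergodic invariant probability measure $\mu$ on $\mathcal B$ with*
$$\operatorname{rdim}(\mu)=2(N+1)\,e(\mu)=c .$$

### Previous results

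Gromov [3] bounded the mean dimension of $\mathcal B$ by $4N$, using a sampling theorem of Eremenko [2]. Its exact value is $2(N+1)\rho(\mathbb CP^N)$. The lower bound is due to Matsuo and Tsukamoto [6] and the upper bound to Tsukamoto [7].

Theorem A without the error term and Theorem B without ergodicity are the two main theorems of Tsukamoto [8]. His proofs are the only earlier ones I know. They use:

- the deformation theory of nondegenerate Brody curves and Riemann–Roch estimates from [6, 7];
- the gluing of infinitely many rational curves, to remove degeneracy;
- a variational principle and a local formula for mean dimension with potential, from [9];
- a dynamical Frostman-type construction, which produces the measures as weak limits.

### What is new

The proofs below use none of these tools. Their analytic ingredients are Crofton's formula, the maximum principle and the Cauchy–Pompeiu formula. They also explain the constant directly: there are $N+1$ coordinates, each has $e(\mu)$ zeros per unit area, and each zero carries two real parameters.

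The error term in Theorem A and the ergodicity in Theorem B are new as well, to my knowledge. Ergodicity answers the problem posed at the end of [8, §9], where not even one ergodic measure with $\operatorname{rdim}(\mu)=2(N+1)e(\mu)>0$ was known.

Several devices are borrowed. Coding an analytic function by its Taylor coefficients goes back to the work on $\varepsilon$-entropy presented in [5]. Comparing two curves through $F\wedge G$ is the idea behind the sampling theorem in [2]. Sums of terms with cubic decay appear in [6, 8]. Inequality (2) below is the standard tool for lower bounds on rate distortion functions [1, 4].

## 2. Standard facts

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $N$ and may change from line to line.

**Distances.** The chordal distance is
$$\sigma([v],[w])=\frac{|v\wedge w|}{|v||w|}=\sin\big(\sqrt\pi\,d_{FS}([v],[w])\big),$$
so $d_{FS}\le\sigma\le2d_{FS}$. For $f\in\mathcal B$, each function $|F_i|/|F|$ is 2-Lipschitz, since it is the cosine of $\sqrt\pi$ times the distance from $f$ to a fixed point.

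**Local lifts.** Let $r_0=1/(4\sqrt{N+1})$. Given $f\in\mathcal B$ and $z_0\in\mathbb C$, choose $j$ with $|F_j(z_0)|$ maximal. By the Lipschitz bound, $F/F_j$ is holomorphic on $D(z_0,r_0)$ and satisfies $1\le|F/F_j|\le2\sqrt{N+1}$ there. We call it a *local lift at $z_0$*.

**Crofton's formula.** Let $\alpha$ be a uniformly random linear form of norm one on $\mathbb C^{N+1}$. *The expected number of zeros of $\alpha(F)$ in a bounded Borel set $S$ is $\int_S|df|^2$. Almost surely $\alpha(F)\not\equiv0$ and all its zeros are simple.*

For the first assertion, apply $\frac1{2\pi}\Delta$ to the identity $\mathbb E\log|\alpha(F)|=\log|F|+\text{const}$. For the second, assume without loss of generality that $F_0\not\equiv0$, and write $\alpha(F)=\alpha_0F_0+P$ with $P=\sum_{i\ge1}\alpha_iF_i$. Almost surely $P$ vanishes at none of the countably many zeros of $F_0$. A multiple zero of $\alpha(F)$ then forces $-\alpha_0$ to be one of the countably many critical values of $P/F_0$.

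**Information.** We use the elementary properties of Shannon entropy $H$, the data processing inequality, and Gibbs' inequality. The last says that for random variables $Z,Y$ and a bounded measurable function $\Phi$,
$$\mathbb E\exp\Phi(Z,y)\le1\ \text{ for every }y\quad\Longrightarrow\quad I(Z;Y)\ge\mathbb E\,\Phi(Z,Y).\tag{2}$$
Indeed, if $I(Z;Y)$ is finite, it equals $\mathbb E\log p(Z,Y)$, where $p$ is the density of the joint law with respect to the product of its marginals. Jensen's inequality gives $\mathbb E(\Phi-\log p)\le\log\mathbb E(p^{-1}\exp\Phi)\le0$.

## 3. Proof of Theorem A

Let $\varepsilon$ be small in terms of $N$, and put
$$\ell=\log(1/\varepsilon),\qquad L=\lceil\ell^2\rceil,\qquad Q=[0,L]^2,\qquad t=\varepsilon L^{-6}.$$
Then $\log(1/t)\le2\ell$, so $\log^2(1/t)\le4L$.

**Lemma 1.** *For each integer $0\le A\le L^2$ there is a finite set $\mathcal N_A\subset\mathcal B$ with*
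$$\log|\mathcal N_A|\le2(N+1)A\ell+CL^2\log L,$$
*such that every $f\in\mathcal B$ with $\int_Q|df|^2\le A$ satisfies $\max_Qd_{FS}(f,g)\le\varepsilon/2$ for some $g\in\mathcal N_A$.*

*Proof.* **Step 1: choose coordinates.** Call $f\in\mathcal B$ *good* if

1. $|F_i|\ge L^{-2}|F|$ on $\partial Q$ for every $i$;
2. the product $F_0\cdots F_N$ has at most $n:=(N+1)A+C_1L$ zeros in $Q$, counted with multiplicity.

We claim that, for a suitable integer $C_1=C_1(N)$, every $f\in\mathcal B$ with $\int_Q|df|^2\le A$ has a good unitary image $Uf$.

Let $U$ be Haar distributed. For a fixed unit vector $v$ and $0<x<1$,
$$\mathbb P(|(Uv)_i|<x)=1-(1-x^2)^N\le Nx^2 .$$
Place $4L^3$ points on $\partial Q$ with spacing $L^{-2}$. If condition 1 fails for $Uf$, the Lipschitz bound gives $|(UF)_i|<2L^{-2}|F|$ at one of these points, for some $i$. This has probability at most $C/L$.

By Crofton's formula, the expected number of zeros in condition 2 is at most $(N+1)A$. So some $U$ satisfies condition 1 and gives at most
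$$\frac{(N+1)A}{1-C/L}\le(N+1)A+C_1L$$
zeros. This proves the claim.

**Step 2: encode good curves.** The *code* of a good curve has two parts.

*Zeros.* Partition $Q$ into at most $(2L/t)^2$ squares of side at most $t$. For each $i$, list the squares containing the zeros of $F_i$, with multiplicity. The logarithm of the number of possible records is at most
$$(N+1)\log(n+1)+2n\log(2L/t)\le2(N+1)A\ell+CL^2\log L .$$

*Boundary values.* Cover $\partial Q$ by $O(L)$ fixed discs $D(z_0,r_0/2)$. For each disc, expand a local lift at $z_0$ in powers of $(z-z_0)/r_0$. Its coefficients are $O(1)$. Record those of degree at most $2\log(1/t)$, to accuracy $t$. The logarithm of the number of possible records is $O(L\log^2(1/t))=O(L^2)$.

If two curves have the same boundary record, their local lifts differ by $O(t)$ on each of these discs. Their chordal distance is therefore $O(t)$ on $\partial Q$.

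**Step 3: the code determines the curve on $Q$.** Let $f,g$ be good curves with the same code, and let $F,G$ be lifts. We show that
$$\sigma(f,g)=O(L^5t)\quad\text{on }Q.\tag{3}$$
Note that $L^5t=\varepsilon/L$ is small.

Let $p_i$ and $q_i$ be the monic polynomials whose zeros are those of $F_i$ and $G_i$ in $Q$. Let $\Omega$ be the set of points of $Q$ at distance at least $L^{-3}$ from every zero of $p_0\cdots p_N$. Condition 1 and the Lipschitz bound give $\partial Q\subset\Omega$. The zeros of $p_i$ and $q_i$ are matched to within $2t$, and there are $O(L^2)$ of them. Hence
$$q_i/p_i=1+O(L^5t)\quad\text{on }\Omega.\tag{4}$$
On $\partial Q$, condition 1 gives
$$\left|\frac{G_iF_0}{F_iG_0}-1\right|\le\frac{|F\wedge G|}{|F_i||G_0|}\le L^4\sigma(f,g)=O(L^4t).$$
So the function
$$\frac{G_iF_0}{F_iG_0}\cdot\frac{p_iq_0}{q_ip_0}$$
equals $1+O(L^5t)$ on $\partial Q$. It is holomorphic on $Q$, because all zeros and poles cancel. By the maximum principle it equals $1+O(L^5t)$ throughout $Q$. Using (4) again, we obtain
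$$(F_0/G_0)\,G_i=F_i\,\big(1+O(L^5t)\big)\quad\text{on }\Omega,\ \text{for every }i.$$
This proves (3) on $\Omega$.

Now let $z\in Q\setminus\Omega$, and let $S$ be its component in $Q\setminus\Omega$. Then $S$ is open, $\partial S\subset\Omega$, and $\operatorname{diam}S\le2nL^{-3}\le1$. By (1) and $|df|,|dg|\le1$, the function
$$w\mapsto\log|F\wedge G|(w)-\log|F(w)|-\log|G(w)|+\pi|w-z|^2$$
is subharmonic or identically $-\infty$. Hence $\sigma(f(z),g(z))\le\exp(\pi)\max_{\partial S}\sigma(f,g)$, which completes the proof of (3).

**Step 4: the net.** Choose one good curve for each code that occurs. Let $\mathcal N_A$ consist of the images of these curves under a $t$-net of $U(N+1)$ with at most $t^{-C}$ elements. Step 2 gives the bound on $|\mathcal N_A|$. By Steps 1 and 3, every $f$ in the statement is within $O(L^5t)=O(\varepsilon/L)\le\varepsilon/2$ of an element of $\mathcal N_A$, uniformly on $Q$. ∎

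*Proof of Theorem A.* Put $A(f)=\lceil\int_Q|df|^2\rceil$. Order each set $\mathcal N_A$, and let $q(f)$ be the first element of $\mathcal N_{A(f)}$ within $\varepsilon/2$ of $f$ on $Q$. The map $q$ is Borel and has finite range.

Let $X\sim\mu$. Invariance gives $\mathbb E A(X)\le L^2e(\mu)+1$. Conditioning on $A(X)$, we get
$$H(q(X))\le\log(L^2+1)+\mathbb E\log|\mathcal N_{A(X)}|\le2(N+1)e(\mu)L^2\ell+CL^2\log L .$$
For $M=m(L-1)$, tile $W_M$ by $m^2$ squares $\lambda+[0,L-1)^2$, and define
$$Y_{\lambda+u}=T^uq(T^\lambda X),\qquad u\in[0,L-1)^2 .$$
Since $u+[0,1]^2\subset Q$, we have $\operatorname{dist}_M(X,Y)\le\varepsilon M^2/2$. Also $I(X;Y)\le H(Y)\le m^2H(q(X))$. Letting $m\to\infty$, and using $e(\mu)\le1$ and $\ell\le L$, we conclude that
$$R(\mu,\varepsilon)\le\frac{H(q(X))}{(L-1)^2}\le2(N+1)e(\mu)\,\ell+C\log\ell .\qquad∎$$

## 4. Proof of Theorem B

For $c=0$, take the point mass at a constant curve. Assume $c>0$, and put
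$$e_0=\frac c{2(N+1)}<\rho(\mathbb CP^N),\qquad\Gamma=\mathbb Z+i\mathbb Z .$$
Fix a smooth function $\chi:\mathbb C\to[0,1]$ that equals $1$ on $D(0,1/2)$ and is supported in $D(0,1)$.

### 4.1. A random curve with the right energy

Choose a Brody curve $f_*$ and discs with radii tending to infinity, over which the averages of $|df_*|^2$ tend to a number greater than $e_0$. Consider the laws of $T^uf_*$ with $u$ uniform in these discs. Any weak limit point is invariant and has mean energy greater than $e_0$. So does one of its ergodic components.

Push this component forward by $f\mapsto f(\theta\,\cdot)$, which multiplies mean energy by $\theta^2$. For a suitable $\theta\in(0,1)$ we obtain an ergodic measure $\nu$ with $e(\nu)=e_0$, carried by curves with $|df|\le\theta$.

Decompose $\nu$ into ergodic components $\nu_x$ for the action of $\Gamma$. The measures $\int_{[0,1)^2}T^s_*\nu_x\,ds$ are $\mathbb C$-invariant, and their average is $\nu$. Since $\nu$ is ergodic, almost all of them equal $\nu$. Fix such a component, and let $f$ be a random curve with law $\nu_x$. Then
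$$\text{the law of $f$ is $\Gamma$-invariant and $\Gamma$-ergodic},\qquad|df|\le\theta,\qquad\mathbb E\int_{[0,1)^2}|df|^2=e_0 .$$

By Crofton's formula and Fubini's theorem, after one deterministic unitary change of coordinates we may also assume:

- almost surely $F_0\not\equiv0$ and all zeros of $F_0$ are simple;
- the expected number of zeros of $F_0$ in $[0,1)^2$ is at least $e_0$.

By ergodicity, $F_0$ almost surely has infinitely many zeros.

### 4.2. The measure

For $\lambda\in\Gamma$, list the zeros of $F_0$ as $a_1(\lambda),a_2(\lambda),\dots$ in order of increasing distance from $\lambda$ in the maximum norm of $\mathbb R^2$. Break ties by the argument of $a-\lambda$. For $m\ge4$ define the entire function
$$\varphi_{\lambda,m}(z)=\frac{c_{\lambda,m}\,F_0(z)}{(z-a_1(\lambda))(z-a_2(\lambda))(z-a_m(\lambda))},$$
where $c_{\lambda,m}>0$ is determined by
$$\sup_{z\in\mathbb C}\,(1+|z-\lambda|)^3\,\frac{|\varphi_{\lambda,m}(z)|}{|F(z)|}=2^{-m}.\tag{5}$$
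This normalization is possible because $|F_0|\le|F|$. The function $\varphi_{\lambda,m}$ is nonzero at $a_1(\lambda)$, $a_2(\lambda)$ and $a_m(\lambda)$. It vanishes at all other zeros of $F_0$, in particular at $a_3(\lambda)$.

Let $\xi=(\xi_{\lambda,m})$ be independent of $f$, with independent entries uniformly distributed in the closed unit ball of $\mathbb C^{N+1}$. For a small constant $\delta>0$, put
$$G=F+\delta\sum_{\lambda\in\Gamma}\sum_{m\ge4}\varphi_{\lambda,m}\,\xi_{\lambda,m},\qquad g=[G].\tag{6}$$
By (5), the series converges locally uniformly and $|G-F|\le C\delta|F|$. The curve $g$ does not depend on the choice of $F$, and it is a Borel function of $(f,\xi)$.

**The curve $g$ is a Brody curve.** Near any point $z_0$, divide $F$ and $G$ by the coordinate $F_j$ that defines a local lift of $f$. The resulting maps are bounded on $D(z_0,r_0)$ and differ there by $O(\delta)$. By Cauchy's estimate, their derivatives at $z_0$ are also bounded and differ by $O(\delta)$. So (1) gives $|dg|(z_0)\le\theta+O(\delta)$. Fix $\delta=\delta(N,\theta)$ so small that, for all values of $\xi$,
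$$|G-F|\le|F|/2\qquad\text{and}\qquad|dg|\le1.\tag{7}$$

Let $s$ be uniform in $[0,1)^2$ and independent of $(f,\xi)$. Define
$$X=T^sg,\qquad\mu=\text{the law of }X .$$

**The measure $\mu$ is invariant and ergodic.** For $\gamma\in\Gamma$, replacing $(f,(\xi_{\lambda,m}))$ by $(T^\gamma f,(\xi_{\lambda+\gamma,m}))$ replaces $g$ by $T^\gamma g$. The product of an ergodic action and a Bernoulli shift is ergodic. So the law of $g$ is $\Gamma$-invariant and $\Gamma$-ergodic. Averaging over $s$ makes it $\mathbb C$-invariant. Every $\mathbb C$-invariant Borel set $S$ satisfies $\mu(S)=\mathbb P(g\in S)\in\{0,1\}$.

**Its mean energy is $e_0$.** The laws of $T^sg$ and $T^sf$ are $\mathbb C$-invariant, with mean energies $e(\mu)$ and $e_0$. By (1), integration by parts and (7),
$$(e(\mu)-e_0)\int\chi(z/r)=\frac1{2\pi}\,\mathbb E\int\log\frac{|G(z+s)|}{|F(z+s)|}\;\Delta\big[\chi(z/r)\big]=O(1),$$
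where the integrals are with respect to area. Letting $r\to\infty$ gives $e(\mu)=e_0$.

By Theorem A, it remains to prove that $\underline{\operatorname{rdim}}(\mu)\ge2(N+1)e_0$.

### 4.3. Recovering the coefficients from the curve

Fix an integer $k\ge2$ and a number $0<\kappa<1$. The measure $\mu$ does not depend on them. For $\lambda\in k\Gamma$, let $Q_\lambda=\lambda+(-k/2,k/2)^2$. These squares are disjoint.

Call a pair $(\lambda,m)$ with $\lambda\in k\Gamma$ and $m\ge4$ *active* if
$$a_m(\lambda)\in Q_\lambda\qquad\text{and}\qquad|\varphi_{\lambda,m}(a_m(\lambda))|\ge\kappa\,|F(a_m(\lambda))| .$$
Being active depends only on $f$. If $(\lambda,m)$ is active, then $a_1(\lambda),a_2(\lambda),a_3(\lambda)$ also lie in $Q_\lambda$. Moreover (5) gives $2^{-m}\ge\kappa$, so each $\lambda$ belongs to at most $\log_2(1/\kappa)$ active pairs.

**Lemma 2.** *There are $r,K>0$, depending only on $N,\delta,k,\kappa$, with the following property. For $M>0$, let*
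$$\Lambda_M=\{\lambda\in k\Gamma:\ D(\lambda,r+3)\subset W_M\}.$$
*Fix $f$ and $s$. Suppose $\xi$ and $\tilde\xi$ differ only at active pairs $(\lambda,m)$ with $\lambda\in\Lambda_M$. Then the corresponding curves $X$ and $\tilde X$ satisfy*
$$\|\tilde\xi-\xi\|_1:=\sum_{\lambda,m}|\tilde\xi_{\lambda,m}-\xi_{\lambda,m}|\le K\int_{W_M}\mathbf d(T^uX,T^u\tilde X)\,du .$$

*Proof.* In this proof $C$ may depend on $N,\delta,k,\kappa$, but not on $r$, which we choose at the end subject to $r\ge4k$. Put
$$\eta=\tilde\xi-\xi,\qquad V=\tilde G-G=\delta\sum\varphi_{\lambda,m}\,\eta_{\lambda,m},\qquad h=\frac{\langle V,G\rangle}{|G|^2},$$
where $\langle v,w\rangle=\sum v_i\bar w_i$. Write $\sigma(z)=\sigma(g(z),\tilde g(z))$ and $\sigma_\lambda=\max_{D(\lambda,r)}\sigma$.

The distance $\sigma$ controls $V-hG$, the component of $V$ orthogonal to $G$. Indeed, by (7),
$$\frac{|V-hG|}{|G|}=\frac{|\tilde G\wedge G|}{|G|^2}\le3\sigma.\tag{8}$$
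To control $h$, we use that it is almost holomorphic. Differentiation gives $\bar\partial h=\langle V-hG,G'\rangle/|G|^2$. Only the component of $G'$ orthogonal to $G$ contributes, so by (1), (7) and (8),
$$|\bar\partial h|\le3\sigma\,\frac{|G\wedge G'|}{|G|^2}\le6\sigma.\tag{9}$$
Also $|h|\le2|V|/|F|$, so (5) gives
$$\int_{\mathbb C}|h|\le C\|\eta\|_1.\tag{10}$$

Let $(\lambda,m)$ be active with $\lambda\in\Lambda_M$, and put $a=a_m(\lambda)$ and $b=a_3(\lambda)$. Since the squares are disjoint, the functions $\varphi$ of all active pairs vanish at $b$, and all except $\varphi_{\lambda,m}$ vanish at $a$. Hence
$$h(b)=0,\qquad V(a)=\delta\,\varphi_{\lambda,m}(a)\,\eta_{\lambda,m}.$$
By the definition of an active pair, (7) and (8),
$$|\eta_{\lambda,m}|\le C\frac{|V(a)|}{|G(a)|}\le C\big(\sigma_\lambda+|h(a)-h(b)|\big).\tag{11}$$

Put $\chi_r(w)=\chi((w-\lambda)/r)$. Since $a,b\in D(\lambda,r/4)$, the Cauchy–Pompeiu formula for $\chi_rh$ gives
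$$h(a)-h(b)=\frac1\pi\int_{\mathbb C}\big(\chi_r\,\bar\partial h+h\,\bar\partial\chi_r\big)(w)\Big(\frac1{a-w}-\frac1{b-w}\Big)\,dA(w).$$
By (9), the term containing $\bar\partial h$ contributes at most $Cr\sigma_\lambda$. In the other term, $|\bar\partial\chi_r|\le C/r$. On the support of $\bar\partial\chi_r$ we have $|w-\lambda|\ge r/2$, so the difference of kernels is at most $16|a-b|/r^2\le C/r^2$. Thus (11) yields
$$|\eta_{\lambda,m}|\le Cr\,\sigma_\lambda+\frac C{r^3}\int_{D(\lambda,r)}|h| .$$

Sum over the active pairs with $\lambda\in\Lambda_M$. Each $\lambda$ occurs at most $C$ times, and each point of $\mathbb C$ lies in at most $Cr^2$ of the discs. By (10),
$$\|\eta\|_1\le Cr\sum_{\lambda\in\Lambda_M}\sigma_\lambda+\frac Cr\,\|\eta\|_1 .$$
Choose $r$ so that $C/r\le1/2$. Since $\|\eta\|_1$ is finite, we obtain $\|\eta\|_1\le2Cr\sum_{\lambda\in\Lambda_M}\sigma_\lambda$.

Finally, let $z\in D(\lambda,r)$. For every $u$ in the unit square $z-s-[0,1]^2\subset D(\lambda,r+3)$, we have $\sigma(z)\le2\,\mathbf d(T^uX,T^u\tilde X)$. Hence
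$$\sigma_\lambda\le2\int_{D(\lambda,r+3)}\mathbf d(T^uX,T^u\tilde X)\,du .$$
For $\lambda\in\Lambda_M$ these discs lie in $W_M$ and cover each point at most $Cr^2$ times. Summing over $\lambda$ proves the lemma. ∎

### 4.4. The lower bound

Call the coefficient $\xi_{\lambda,m}$ *free* if $(\lambda,m)$ is active and $\lambda\in\Lambda_M$. The number $n=n(f)$ of free coefficients is bounded for fixed $M$. By $\Gamma$-invariance,
$$\mathbb En=\beta\,|\Lambda_M|,\qquad\text{where }\ \beta=\mathbb E\,\#\{m:(0,m)\text{ is active}\}.$$

Fix $y\in L^1(W_M,\mathcal B)$. Condition on $f$, $s$ and all coefficients that are not free, and write $\mathbb E'$ for the conditional expectation. The free coefficients are still independent and uniform in the unit ball of $\mathbb C^{N+1}$.

By compactness, some choice $\xi^0$ of the free coefficients minimizes $\operatorname{dist}_M(X,y)$. For every other choice $\xi$, Lemma 2 and the triangle inequality give
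$$\|\xi-\xi^0\|_1\le2K\operatorname{dist}_M(X,y).$$
Let $\omega$ be the volume of the unit ball of $\mathbb C^{N+1}$. Then
$$\mathbb E'\exp\Big(-\frac{\operatorname{dist}_M(X,y)}\varepsilon\Big)\le\Big(\frac1\omega\int_{\mathbb C^{N+1}}\exp\Big(-\frac{|v|}{2K\varepsilon}\Big)dv\Big)^n=(K_1\varepsilon)^{2(N+1)n},$$
where $K_1$ depends only on $K$ and $N$. So, with $Z=(f,s,\xi)$, the bounded function
$$\Phi(Z,y)=2(N+1)\,n\log\frac1{K_1\varepsilon}-\frac{\operatorname{dist}_M(X,y)}\varepsilon$$
satisfies $\mathbb E\exp\Phi(Z,y)\le1$ for every $y$.

Now take any joint law of $(X,Y)$ with $X\sim\mu$ and $\mathbb E\operatorname{dist}_M(X,Y)<\varepsilon M^2$. Realize it by sampling $Z$, which determines $X$, and then sampling $Y$ from its conditional law given $X$. Data processing and (2) give
$$I(X;Y)\ge I(Z;Y)\ge2(N+1)\,\beta\,|\Lambda_M|\log\frac1{K_1\varepsilon}-M^2 .$$
As $M\to\infty$ we have $|\Lambda_M|/M^2\to k^{-2}$. Therefore
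$$R(\mu,\varepsilon)\ge\frac{2(N+1)\beta}{k^2}\log\frac1{K_1\varepsilon}-1,\qquad\text{so}\qquad\underline{\operatorname{rdim}}(\mu)\ge\frac{2(N+1)\beta}{k^2}.$$

Let $\kappa\downarrow0$. Every pair $(0,m)$ with $m\ge4$ and $a_m(0)\in Q_0$ eventually becomes active, because $\varphi_{0,m}(a_m(0))\ne0$. The square $Q_0$ contains $(k-1)^2$ disjoint $\Gamma$-translates of $[0,1)^2$. By monotone convergence,
$$\lim_{\kappa\downarrow0}\beta\ \ge\ \mathbb E\,\#\{\text{zeros of }F_0\text{ in }Q_0\}-3\ \ge\ (k-1)^2e_0-3 .$$
Letting $k\to\infty$ gives $\underline{\operatorname{rdim}}(\mu)\ge2(N+1)e_0=c$. Theorem A gives $\overline{\operatorname{rdim}}(\mu)\le2(N+1)e(\mu)=c$. This proves Theorem B. ∎
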